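\documentclass[11pt]{article}
\usepackage{amsmath, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Short Proof of the Positivity Conjecture of Gillis, Reznick and Zeilberger}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use a three-term recurrence to show that $(1-t_1-\cdots-t_r+r!\,t_1\cdots t_r)^{-1}$ has nonnegative Taylor coefficients for every $r\geq 4$. The proof is self-contained and can be checked by hand.
\end{abstract}

\section{Introduction}
Since the work of Szeg\H{o} (1933), a number of simple rational functions have been found whose Taylor coefficients are nonnegative for no obvious reason; Straub and Zudilin (2015) discuss many examples. Gillis, Reznick and Zeilberger (1983) conjectured that
$$F=\frac{1}{1-(t_1+\cdots+t_r)+r!\,t_1\cdots t_r}$$
is such a function whenever $r\geq 4$. They also asserted, omitting the proof because of its length, that it is enough to check the diagonal coefficients. The diagonal was handled with computer algebra by Kauers (2007) for $r=4,5,6$ and by Pillwein (2019) for $7\leq r\leq 17$. Yu (2019) proved the conjecture for $r\geq 8$ without this reduction, and indicated how his method extends to smaller $r$. He factors the homogeneous parts of $F$ using a real-rootedness theorem for binomial coefficients (Yu 2009), bounds the roots, and then estimates the coefficients of products of the factors.

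The proof given here covers all $r\geq 4$ and needs no information about roots. We replace the diagonal by the monomials whose exponents differ from each other by at most one. Up to symmetry there is one of these in each degree. A single identity, read off from the logarithmic derivative of $F$, shows that their coefficients control all the others and that they satisfy a three-term recurrence. An induction on the degree then finishes the proof. Two of the devices are borrowed. Proving positivity from a recurrence among the coefficients is the method that Gillis, Reznick and Zeilberger (1983) applied to powers of $(1-x-y-z+4xyz)^{-1}$. Strengthening the induction hypothesis from $x_n\geq 0$ to $x_n\geq\rho x_{n-1}$ comes from Kauers and Pillwein (2010), and was applied to the diagonal of $F$ by Pillwein (2019).

Section~2 contains the proof, followed by a remark which also establishes the reduction to the diagonal.

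\section{Proof of Main Result}
Fix $r\geq 4$. For an integer vector $\beta=(\beta_1,\ldots,\beta_r)$ let $c(\beta)$ be the coefficient of $t^\beta=t_1^{\beta_1}\cdots t_r^{\beta_r}$ in $F$, so that $c(\beta)=0$ if $\beta$ has a negative entry. Write $u_1,\ldots,u_r$ for the unit vectors and $\one=(1,\ldots,1)$.

\begin{lemma}
\label{lem1}
Let $\beta$ have nonnegative entries with sum $n\geq 1$. Then for all $i$ and $j$,
\begin{align}
\beta_i\,c(\beta-u_j)&=\beta_j\,c(\beta-u_i)+r!\,(\beta_i-\beta_j)\,c(\beta-\one),\label{across}\\
\beta_i\,c(\beta)&=n\,c(\beta-u_i)-r!\,\bigl(n-(r-1)\beta_i\bigr)\,c(\beta-\one).\label{down}
\end{align}
\end{lemma}
\begin{proof}
Let $L$ be the coefficient of $t^\beta$ in the formal power series $\log F$. Extracting the coefficient of $t^\beta$ from $t_j\,\partial(\log F)/\partial t_j=(t_j-r!\,t_1\cdots t_r)F$ gives
\begin{equation}
\label{key}
c(\beta-u_j)=\beta_jL+r!\,c(\beta-\one),\qquad j=1,\ldots,r.
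\end{equation}
Eliminating $L$ between two of these equations gives (\ref{across}). By the definition of $F$ and (\ref{key}),
$$c(\beta)=\sum_{j=1}^r c(\beta-u_j)-r!\,c(\beta-\one)=nL+(r-1)\,r!\,c(\beta-\one).$$
Multiply by $\beta_i$ and substitute for $\beta_iL$ from (\ref{key}) to obtain (\ref{down}).
\end{proof}

Call a vector of nonnegative integers {\it balanced} if any two of its entries differ by at most one. For each $n\geq 0$ there is, up to the order of the entries, exactly one balanced $\beta$ with sum $n$. Since $F$ is symmetric, we may define $x_n=c(\beta)$. Thus $x_0=1$, and we set $x_n=0$ for $n<0$.

\begin{lemma}
\label{lem2}
If $x_n\geq 0$ for all $n$, then every coefficient of $F$ is nonnegative.
\end{lemma}
\begin{proof}
We prove $c(\alpha)\geq 0$, for vectors $\alpha$ with nonnegative entries, by induction on $\sum_k\alpha_k^2$. For balanced $\alpha$ this is the hypothesis. Otherwise $\alpha_i\geq\alpha_j+2$ for some $i,j$, and (\ref{across}) with $\beta=\alpha+u_j$ reads
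$$\alpha_i\,c(\alpha)=(\alpha_j+1)\,c(\alpha+u_j-u_i)+r!\,(\alpha_i-\alpha_j-1)\,c(\alpha+u_j-\one).$$
Each of the two vectors on the right either has a negative entry or has a smaller sum of squares than $\alpha$. Hence the right side is nonnegative.
\end{proof}

\begin{lemma}
\label{lem3}
For $n\geq 1$ put $\lambda_n=n/\lceil n/r\rceil$. Then
\begin{equation}
\label{rec}
x_n=\lambda_nx_{n-1}-r!\,(\lambda_n-r+1)\,x_{n-r}.
\end{equation}
Moreover $\lambda_n\leq r$ for all $n$, $\lambda_n>r/2$ for $n>r$, and $\lambda_n>2r/3$ for $n>2r$.
\end{lemma}
\begin{proof}
Let $\beta$ be balanced with sum $n$, and let $\beta_i=m=\lceil n/r\rceil$ be a largest entry. Then $\beta-u_i$ is balanced. So is $\beta-\one$ if $n\geq r$, while $c(\beta-\one)=0=x_{n-r}$ if $n<r$. Dividing (\ref{down}) by $m$ gives (\ref{rec}). The bounds follow from $r(m-1)<n\leq rm$.
\end{proof}

\begin{lemma}
\label{lem4}
Suppose that
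\begin{equation}
\label{rho}
0<\rho\leq r-1\qquad\text{and}\qquad r!\leq(r-\rho)\rho^{r-1}.
\end{equation}
Let $n\geq 1$ be such that $\lambda_n\geq\rho$, $x_{n-1}\geq 0$ and $x_{n-r}\geq 0$. If either $\lambda_n\leq r-1$ or $x_{n-1}\geq\rho^{r-1}x_{n-r}$, then $x_n\geq\rho x_{n-1}$.
\end{lemma}
\begin{proof}
If $\lambda_n\leq r-1$, then (\ref{rec}) gives $x_n\geq\lambda_nx_{n-1}\geq\rho x_{n-1}$. Otherwise $\lambda_n-r+1>0$ and $r!\,x_{n-r}\leq(r-\rho)\rho^{r-1}x_{n-r}\leq(r-\rho)x_{n-1}$, so that
\begin{align*}
x_n-\rho x_{n-1}&\geq\bigl[\lambda_n-\rho-(\lambda_n-r+1)(r-\rho)\bigr]x_{n-1}\\
&=(r-\lambda_n)(r-1-\rho)\,x_{n-1}\geq 0.\qedhere
\end{align*}
\end{proof}

\begin{theorem}
\label{thm}
For every $r\geq 4$, all Taylor coefficients at the origin of $(1-\sum_{i=1}^r t_i+r!\prod_{i=1}^r t_i)^{-1}$ are nonnegative.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem2} it suffices to show that $x_n\geq 0$ for all $n$. From (\ref{rec}),
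$$x_n=n!\quad(0\leq n<r),\qquad x_r=0,\qquad x_{r+1}=r!\,(r-3)/2>0.$$

{\it The case $r\geq 6$.} Take $\rho=r/2$. Condition (\ref{rho}) becomes $(r/2)^r/r!\geq 1$. This holds for $r=6$ since $729\geq 720$, and replacing $r$ by $r+1$ multiplies the left side by $(1+1/r)^r/2\geq 1$. Note also that $x_{r+1}\geq\rho^2x_{r-1}$, because $r(r-3)/2\geq r^2/4$.

We show by induction that $x_n\geq\rho x_{n-1}$ for all $n\geq r+2$. Assume this at the indices $r+2,\ldots,n-1$, so that $x_0,\ldots,x_{n-1}$ are nonnegative. As $\lambda_n>\rho$, Lemma~\ref{lem4} leaves us to check that $x_{n-1}\geq\rho^{r-1}x_{n-r}$ when $\lambda_n>r-1$. In that case $n>(r-1)\lceil n/r\rceil\geq 2r-2$. If $n=2r-1$, then
$$x_{2r-2}\geq\rho^{r-3}x_{r+1}\geq\rho^{r-1}x_{r-1}.$$
If $n=2r$, the inequality holds because $x_r=0$. If $n>2r$, it follows from $r-1$ applications of the induction hypothesis.

{\it The cases $r=4,5$.} Take $\rho=8/3$ and $\rho=3$, respectively. Then (\ref{rho}) holds, since $24\leq 2048/81$ and $120\leq 162$. The recurrence (\ref{rec}) gives
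$$\begin{array}{c|rrrrrr}
 & x_5 & x_6 & x_7 & x_8 & x_9 & x_{10}\\ \hline
r=4 & 12 & 36 & 54 & 216 & 648 & 1872\\
r=5 & 0 & 120 & 540 & 2160 & 8280 & 41400
\end{array}$$
In both rows $x_n\geq\rho x_{n-1}$ holds at the last $r-1$ indices, $12-r\leq n\leq 10$. For $n\geq 11$ we have $\lambda_n>2r/3\geq\rho$, and the same inequality at the preceding $r-1$ indices gives $x_{n-1}\geq\rho^{r-1}x_{n-r}\geq 0$. By Lemma~\ref{lem4} and induction, $x_n\geq\rho x_{n-1}\geq 0$ for all $n\geq 11$.
\end{proof}

{\bf Remark.} The second condition in (\ref{rho}) says that $1-rt+r!\,t^r\leq 0$ at $t=1/\rho$; the sign of this polynomial also plays a part in Lemma~2 of Yu (2019). The reduction to the diagonal asserted by Gillis, Reznick and Zeilberger (1983, Proposition~3) was not used above, but it follows quickly from (\ref{rec}). Lemmas~\ref{lem1}--\ref{lem3} and their proofs remain valid when $r!$ is replaced throughout by any $b\geq 0$. Suppose that the resulting series has a negative coefficient. By Lemma~\ref{lem2} there is a least $n$ with $x_n<0$, and (\ref{rec}) forces $\lambda_n>r-1$. Let $m=\lceil n/r\rceil$. For $n<k\leq rm$ we have $\lambda_k=k/m>r-1$ and $k-r<n$, so $x_k\leq\lambda_kx_{k-1}$. Hence the diagonal coefficient $x_{rm}=c(m,\ldots,m)$ is negative.

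\begin{thebibliography}{9}
\bibitem{GRZ} J. Gillis, B. Reznick and D. Zeilberger (1983). On elementary methods in positivity theory. {\it SIAM J. Math. Anal.} 14, 396--398.
\bibitem{K} M. Kauers (2007). Computer algebra and power series with positive coefficients. In {\it Proceedings of FPSAC 2007}.
\bibitem{KP} M. Kauers and V. Pillwein (2010). When can we detect that a P-finite sequence is positive? In {\it Proceedings of ISSAC 2010}.
\bibitem{P} V. Pillwein (2019). On the positivity of the Gillis--Reznick--Zeilberger rational function. {\it Adv. in Appl. Math.} 104, 75--84.
\bibitem{SZ} A. Straub and W. Zudilin (2015). Positivity of rational functions and their diagonals. {\it J. Approx. Theory} 195, 57--69.
\bibitem{S} G. Szeg\H{o} (1933). \"{U}ber gewisse Potenzreihen mit lauter positiven Koeffizienten. {\it Math. Z.} 37, 674--688.
\bibitem{Y09} Y. Yu (2009). Confirming two conjectures of Su and Wang on binomial coefficients. {\it Adv. in Appl. Math.} 43, 317--322.
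\bibitem{Y19} Y. Yu (2019). Positivity of the rational function of Gillis, Reznick and Zeilberger. arXiv:1910.05880.
\end{thebibliography}

\end{document}
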